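\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{eg}[equation]{Example}
\newtheorem{rk}[equation]{Remark}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\one}{\mathbf{1}}

\title{Tensor squares and the radical of a representation ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benson has shown that an element of a complexified representation ring
is nilpotent as soon as all dimension bounded species vanish on it, so
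that the Jacobson radical of such a ring is its nil radical. We give a
short proof, by an induction in which passing to the tensor square of
the ring removes one term from the element. Neither Diophantine
approximation nor the spectral radius formula is needed.
\end{abstract}

\maketitle

\section*{Preface}

This note is concerned with the detection of nilpotent elements in a
representation ring by homomorphisms to the complex numbers. The example
to keep in mind is the Green ring of a finite group in prime
characteristic, for which such homomorphisms were studied by Benson and
Parker~\cite{BP} under the name of \emph{species}.

Let $\fa$ be a representation ring in the sense of Benson~\cite{Benson},
and let $\fa_\bC=\bC\otimes_\bZ\fa$. Of the axioms, we need only the
following. The ring $\fa$ is commutative, it has a $\bZ$-basis
$\{x_i\mid i\in\fI\}$ containing $\one$ with non-negative structure
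constants, and it has a ring homomorphism $\dim\colon\fa\to\bZ$ which is
positive on this basis. A species $s$ is \emph{dimension bounded} if
$|s(x_i)|\le\dim x_i$ for all $i$. We shall reprove the following
theorem, from Section~3.6 of~\cite{Benson}.

\begin{theorem*}[Benson]
The nilpotent elements of $\fa_\bC$ are precisely those on which every
dimension bounded species vanishes. In particular, the Jacobson radical
of $\fa_\bC$ is its nil radical.
\end{theorem*}

The substance of the theorem lies in the first assertion, since the
second can also be reached by a classical method of Amitsur, see
Remark~\ref{rk:Amitsur}. The only earlier proof of the first assertion
known to us is the one in~\cite{Benson}, where the method is attributed
to Etingof. It begins by using the spectral radius formula to show that
an element $x$ killed by the dimension bounded species satisfies
$\sqrt[n]{\|x^n\|}\to 0$. After a reduction to real coefficients, the
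coefficients of $x$ are simultaneously approximated by rational numbers.
If $x$ is not nilpotent then neither is a close enough approximation,
and an estimate for the growth rate of a binomial convolution gives a
contradiction.

From that proof we keep the observation that a non-zero element with
integer coefficients has norm at least one. This deals with elements of
$\fa$ itself (Lemma~\ref{le:integer}). Our contribution is the passage
from $\fa$ to $\fa_\bC$ in Theorem~\ref{th:main}, which is pure algebra.
If $x$ is a linear combination of $m$ elements of $\fa$, one of which is
$b$, then
\[ x\otimes b-b\otimes x \]
is a linear combination of $m-1$ elements of $\fa\otimes_\bZ\fa$, and so
we can use induction on $m$. No approximations or growth rates occur.
The one result that we quote is Gelfand's basic theorem that a non-unit
in a commutative Banach algebra is killed by a homomorphism to $\bC$.
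The theorem above is contained in Corollary~\ref{co:J=nil}.

\bigskip
{\sc Notation.} Rings have an identity element, and homomorphisms
preserve it. We regard $\fa$ as a subring of $\fa_\bC$.

\section{Weighted rings}

The induction changes the ring, so we work in a class of rings which is
visibly closed under taking tensor squares.

\begin{defn}\label{def:weighted}
A \emph{weighted ring} is a commutative ring $\fa$ with a $\bZ$-basis
$\{x_i\mid i\in\fI\}$ containing $x_0=\one$, together with real weights
$d_i\ge 1$, $d_0=1$, such that the norm
\[ \Bigl\|\sum_i a_ix_i\Bigr\|=\sum_i|a_i|\,d_i \]
on $\fa_\bC$ satisfies $\|x_ix_j\|\le d_id_j$ for all $i,j\in\fI$. By the
triangle inequality, $\fa_\bC$ is then a normed algebra. Its completion
is denoted $\hat\fa$.

A \emph{species} of $\fa$ is a $\bC$-algebra homomorphism
$s\colon\fa_\bC\to\bC$. It is \emph{bounded} if $|s(x_i)|\le d_i$ for all
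$i\in\fI$, or equivalently if $|s(x)|\le\|x\|$ for all $x\in\fa_\bC$.
\end{defn}

\begin{eg}\label{eg:repring}
A representation ring is a weighted ring with $d_i=\dim x_i$. Indeed,
$x_ix_j$ has non-negative coefficients, so
$\|x_ix_j\|=\dim(x_ix_j)=d_id_j$. Here ``bounded'' means the same as
``dimension bounded.''
\end{eg}

\begin{eg}\label{eg:square}
Let $\fa$ be a weighted ring, and give the basis element $x_i\otimes x_j$
of $\fa\otimes_\bZ\fa$ the weight $d_id_j$. In the complexification
$\fa_\bC\otimes_\bC\fa_\bC$ we have $\|u\otimes v\|=\|u\|\|v\|$, and it
follows that $\fa\otimes_\bZ\fa$ is a weighted ring. If $\sigma$ is a
bounded species of this ring, then $s_1(u)=\sigma(u\otimes\one)$ and
$s_2(v)=\sigma(\one\otimes v)$ define bounded species of $\fa$, and
\begin{equation}\label{eq:factor}
\sigma(u\otimes v)=s_1(u)s_2(v).
\end{equation}
\end{eg}

\section{Elements with integer coefficients}

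For the following standard fact, see Theorems~10.7 and~11.5 of
Rudin~\cite{Rudin}.

\begin{theorem}[Gelfand~\cite{Gelfand}]\label{th:Gelfand}
Let $u$ be a non-invertible element of a commutative complex Banach
algebra $B$ with identity. Then there is a $\bC$-algebra homomorphism
$\phi\colon B\to\bC$ such that $\phi(u)=0$, and $|\phi(v)|\le\|v\|$ for
all $v\in B$.\qed
\end{theorem}

We apply it by means of the trick of Rabinowitsch~\cite{Rabinowitsch},
which is familiar from the Nullstellensatz, and is used for Banach rings
in Section~1.3 of Berkovich~\cite{Berkovich}.

\begin{lemma}\label{le:integer}
Let $\fa$ be a weighted ring. If $b\in\fa$ is not nilpotent then
$s(b)\ne 0$ for some bounded species $s$.
\end{lemma}
\begin{proof}
Let $B\subseteq\hat\fa[[t]]$ be the Banach algebra of power series
$\sum_n u_nt^n$ whose norm $\sum_n\|u_n\|$ is finite. The inverse of
$\one-bt$ in $\hat\fa[[t]]$ is $\sum_n b^nt^n$. This is not in $B$,
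because each $b^n$ is non-zero with integer coefficients, and so
$\|b^n\|\ge 1$. Theorem~\ref{th:Gelfand} with $u=\one-bt$ now gives
$\phi\colon B\to\bC$ with $\phi(b)\phi(t)=1$, and we take $s$ to be its
restriction to $\fa_\bC$.
\end{proof}

\section{Nilpotent elements}

\begin{theorem}\label{th:main}
Let $\fa$ be a weighted ring. If $x\in\fa_\bC$ is killed by every bounded
species of $\fa$ then $x$ is nilpotent.
\end{theorem}
\begin{proof}
Write $x=a_1b_1+\dots+a_mb_m$ with $a_j\in\bC$ and $b_j\in\fa$, where the
$b_j$ are not required to be basis elements. We use induction on $m$, for
all weighted rings at once. If $m=0$ then $x=0$. So suppose that
$m\ge 1$, and set $b=b_m$.

If $b$ is nilpotent then every bounded species kills $b$, and hence kills
$x-a_mb$. The latter is nilpotent by induction, and therefore so is $x$.

If $b$ is not nilpotent, we use Lemma~\ref{le:integer} to choose a
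bounded species $s$ with $s(b)\ne 0$, and we consider
\[ y=x\otimes b-b\otimes x
    =\sum_{j=1}^{m-1}a_j\,(b_j\otimes b-b\otimes b_j). \]
By~\eqref{eq:factor}, every bounded species of $\fa\otimes_\bZ\fa$ kills
both $x\otimes b$ and $b\otimes x$, and hence kills $y$. Since $y$ is a
linear combination of $m-1$ elements of $\fa\otimes_\bZ\fa$, it is
nilpotent by induction. The algebra homomorphism
$\mathrm{id}\otimes s\colon\fa_\bC\otimes_\bC\fa_\bC\to\fa_\bC$ takes $y$
to $s(b)x-s(x)b=s(b)x$. Thus $s(b)x$ is nilpotent, and so is $x$.
\end{proof}

\section{The Jacobson radical}

In view of Example~\ref{eg:repring}, the following contains the theorem
stated in the Preface.

\begin{cor}\label{co:J=nil}
Let $\fa$ be a weighted ring. For $x\in\fa_\bC$, the following are
equivalent:
\begin{enumerate}
\item $x$ is nilpotent.
\item $x$ lies in the Jacobson radical of $\fa_\bC$.
\item $x$ is quasi-nilpotent, that is, $\sqrt[n]{\|x^n\|}\to 0$ as
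$n\to\infty$.
\item Every bounded species vanishes on $x$.
\end{enumerate}
\end{cor}
\begin{proof}
It is clear that (i) implies (ii) and (iii). The kernel of a species is a
maximal ideal, so (ii) implies (iv). A bounded species satisfies
$|s(x)|^n\le\|x^n\|$, so (iii) implies (iv). Finally, (iv) implies (i) by
Theorem~\ref{th:main}.
\end{proof}

\begin{rk}
Benson also proves (iii) $\Rightarrow$ (i) for commutative algebras
having a basis with non-negative integer structure constants and a
homomorphism taking positive integer values on it, without asking that
the basis contain an identity element. This case is covered by the
corollary, after adjoining a new identity element of weight one.
\end{rk}

\begin{rk}\label{rk:Amitsur}
The equivalence of (i) and (ii) alone does not depend on the norm. It
follows from the transcendence method of
Amitsur~\cite{Amitsur56,Amitsur58}, which we recall for comparison. Let
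$x$ be in the Jacobson radical of $\fa_\bC$, let $K$ be the subfield of
$\bC$ generated by its coefficients, and choose $t\in\bC$ transcendental
over $K$. Then $t-x$ is invertible in $\fa_\bC$. Applying a $K(t)$-linear
projection $\bC\to K(t)$ to the coefficients of the inverse, and clearing
denominators, we obtain a polynomial identity $(t-x)p(t)=q(t)$ with
$p\in(K\otimes_\bZ\fa)[t]$ and $0\ne q\in K[t]$. Substituting $x$ for $t$
gives $q(x)=0$. Since $x$ is in the Jacobson radical, $q(x)$ is a power
of $x$ times a unit, and so $x$ is nilpotent. This argument produces no
bounded species, and so says nothing about (iii) or (iv).
\end{rk}

\end{document}
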